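# Homogenization of ferromagnetic energies on arbitrary stationary networks under the optimal moment condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braides, Cicalese and Ruf proved stochastic homogenization of discrete ferromagnetic thin films under uniform bounds on the thickness, the particle spacing and the interactions. We replace all these bounds by one first-moment condition, and show that no weaker moment condition suffices. For Ising and Potts interactions, we show that bounded-energy sequences are compact if and only if the interaction graph is connected and the surface tension is positive. Applications include the Poisson–Delaunay graph in every dimension, and the exact threshold and second-order thickness asymptotics for random deposition.

## 1. Introduction

### 1.1. Previous results

Braides, Cicalese and Ruf [BCR] consider finite-valued spins on a stationary point set near $\mathbb R^k\subset\mathbb R^d$. Their main theorem states that the rescaled energies almost surely Γ-converge to a homogeneous surface energy on partitions. It extends [BP2, ACR] and assumes:

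1. a deterministic bound on the thickness;
2. deterministic bounds on the minimal particle distance and on the size of holes;
3. domination of the interactions by a deterministic decreasing kernel with finite first moment;
4. a deterministic positive lower bound on all interactions between Voronoi neighbours.

The later general theorems for stationary surface energies [CDSZ, BR] also assume uniform upper and lower bounds, and Bach and Ruf [BR] leave degenerate growth for future work. Related results treat perforated domains [PSZ], bulk energies with degenerate linear growth [RZ], and periodic nonlocal kernels comparable to radial ones [AFL].

Some degenerate models have been treated using independence. These include i.i.d. capacities on $\mathbb Z^k$ [CT, RT], and, in the plane, dilute spin systems [BP1] and the Poisson–Delaunay graph [BP3]. For i.i.d. capacities the flow constant exists even without moment assumptions [RT].

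We remove assumptions 1–4 without assuming independence or mixing.

### 1.2. Setting

Let $k\ge2$, $S=\{1,\dots,q\}$ with $q\ge 2$, and $C_z=z+[0,1)^k$ for $z\in\mathbb Z^k$. A *network* consists of:

- a nonempty countable set $V$ and a map $\pi:V\to\mathbb R^k$, with finitely many vertices over each bounded set;
- for $x\ne y$, functions $f_{xy}:S^2\to[0,\infty)$ with $f_{xy}(i,j)=f_{yx}(j,i)$ and $f_{xy}(i,i)=0$.

For a thin film, $\pi$ is the projection onto $\mathbb R^k$. The network is random, with the vertices over each cell measurably enumerated, and is stationary under a measure-preserving action of $\mathbb Z^k$. Let $\mathcal I$ be the invariant σ-field. Put
$$c_{xy}=\max f_{xy},\qquad \ell_{xy}=|\pi x-\pi y|,\qquad w_x=\sum_y c_{xy}\ell_{xy},\qquad W_0=\sum_{\pi x\in C_0}w_x .$$
Our only standing assumption is
$$\mathbb E\,W_0<\infty. \tag{M}$$
It implies $\sum_yc_{xy}<\infty$ for every $x$, almost surely. No moment of the number of particles per cell is assumed. Set $\Lambda=\mathbb E[W_0\mid\mathcal I]$.

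Write $x^\varepsilon=\varepsilon\pi x$, and say that $x$ is *over* $A$ if $x^\varepsilon\in A$. For a configuration $v:V\to S$ let
$$E_\varepsilon(v,A)=\varepsilon^{k-1}\sum_{\{x,y\}\text{ over }A}f_{xy}(v(x),v(y)).$$
For measurable $u:A\to S$, let $d_\varepsilon(v,u;A)$ be the measure of the set of $\xi\in A$ such that $v(x)\neq u(\xi)$ for some $x$ over the cell $\varepsilon C_z$ containing $\xi$. We write $u_\varepsilon\to u$ in $A$ if $d_\varepsilon(u_\varepsilon,u;A)\to0$. For $V=\mathbb Z^k$ this is $L^1$ convergence. Throughout, $D$ is a bounded open Lipschitz set.

### 1.3. New results

**Theorem 1 (homogenization).** Assume (M). There are $\mathcal I$-measurable random continuous functions $\varphi_{ij}:S^{k-1}\to[0,\Lambda]$, $i\ne j$, with $\varphi_{ij}(\nu)=\varphi_{ji}(-\nu)$, such that almost surely, for every $D$ and every $u\in BV(D;S)$,
$$\Gamma\text{-}\lim_{\varepsilon\to0}E_\varepsilon(u,D)=E_{\rm hom}(u,D):=\int_{J_u\cap D}\varphi_{u^+u^-}(\nu_u)\,d\mathcal H^{k-1}.$$
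They are given by the cell formula (3.1), and are deterministic in the ergodic case.

Now assume ergodicity. Let $a_{xy}=\min_{i\ne j}f_{xy}(i,j)$, and let $G$ be the graph on $V$ with edges $\{a_{xy}>0\}$. Let $\sigma(\nu)$ be the surface tension given by Theorem 1 for the two-phase interactions $a_{xy}1_{i\ne j}$.

A *flow* is a measurable stationary field $\theta_{xy}=-\theta_{yx}$ with $|\theta_{xy}|\le a_{xy}$ and $\sum_y\theta_{xy}=0$ for all $x$. Its *current* is
$$J(\theta)=\tfrac12\,\mathbb E\sum_{\pi x\in C_0}\sum_y\theta_{xy}(\pi y-\pi x).$$
The energies are *equi-coercive* if every sequence $v_n$ with $\sup_n E_{\varepsilon_n}(v_n,D)<\infty$, where $\varepsilon_n\to0$, has a convergent subsequence.

**Theorem 2 (duality and compactness).** Assume (M) and ergodicity.

(a) $\sigma(\nu)=\max_\theta J(\theta)\cdot\nu$. Deleting the finite components of $G$ does not change $\sigma$, and $\sigma\equiv0$ if all components are finite.

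(b) If $\sigma>0$ on $S^{k-1}$, then almost surely the Γ-limit is $+\infty$ outside $BV(D;S)$.

(c) If $\sigma>0$ on $S^{k-1}$ and $G$ is almost surely connected, then the energies are almost surely equi-coercive.

(d) Suppose $c_{xy}\le Ka_{xy}$ for a constant $K$, as for all Ising and Potts interactions. If either hypothesis of (c) fails, then almost surely the energies are not equi-coercive.

No negative moment of the couplings is needed. Without positivity of $\sigma$, we identify the Γ-limit only on $BV$.

**Theorem 3 (optimality).** Let $\Phi\geq0$ be nondecreasing with $\Phi(t)/t\to0$ as $t\to\infty$. There is a stationary ergodic nearest-neighbour Ising model on $\mathbb Z^k$, with all couplings at least $1$ and $\mathbb E\,\Phi(W_0)<\infty$, whose energies almost surely have no Γ-limit at a flat interface.

Our first application extends [BP3] from the plane to all dimensions.

**Corollary 4.** For every $k\ge2$, the Ising energies with unit couplings on the Poisson–Delaunay graph in $\mathbb R^k$ are almost surely equi-coercive and Γ-converge to a positive multiple of the perimeter.

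The second concerns the deposition model of [BCR]. Let $(H_z)_{z\in\mathbb Z^2}$ be i.i.d. $\mathrm{Bin}(M,p)$ with $0<p<1$. Put $V=\{(z,l)\in\mathbb Z^3:0\le l\le H_z\}$ and $\pi(z,l)=z$. Nearest neighbours have Ising coupling $\eta\geq0$ if one of them lies in the substrate $l=0$, and coupling $1$ otherwise. Let $\sigma_{M,\eta}$ be the surface tension, and let $p_c>1/2$ be the site percolation threshold of $\mathbb Z^2$.

For $\eta>0$, [BCR] proves that $\sigma_{M,\eta}=O(\eta)$ if $(1-p)^M>p_c$, and that $\sigma_{M,\eta}(\nu)=pM|\nu|_1+o(M)$. Homogenization for the neutral substrate $\eta=0$ is left open there.

**Theorem 5.** (i) $\sigma_{M,\eta}\downarrow\sigma_{M,0}$ as $\eta\downarrow0$. If $(1-p)^M\ge1-p_c$, then $\sigma_{M,0}\equiv0$. Otherwise $\sigma_{M,0}>0$ in all directions, and the energies with $\eta=0$ on the infinite cluster are almost surely equi-coercive and Γ-converge.

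(ii) For fixed $p,\eta,\nu$, as $M\to\infty$,
$$\sigma_{M,\eta}(\nu)=pM|\nu|_1-\kappa(\nu)\sqrt{p(1-p)M}+o(\sqrt M).$$
The constant $\kappa(\nu)$, given by (7.3), is independent of $p$ and $\eta$, and $|\nu|_1/\sqrt\pi\le\kappa(\nu)<\infty$.

**Relation to [BCR].** Under assumptions 1–4, $W_0$ is bounded. A configuration of bounded energy is then constant near all but $O(\varepsilon^{1-k})$ cells in any compact subset of $D$, and its limits belong to $BV$ [BCR, Section 2]. For such configurations our convergence agrees with theirs. Thus Theorem 1 contains their homogenization result, including the non-ergodic case.

**Method.** The usual cell problem is a $(k-1)$-parameter subadditive process, defined for rational normals. We integrate over the position of the interface instead. This gives a $k$-parameter process controlled exactly by (M). For two phases it corresponds to the coarea reformulation used for periodic media in [ChT].

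As in [BR], we then use blow-up [FM] and polyhedral approximation [BCG]. For compactness we multiply the spin by stationary flows, and conclude with a singular-integral argument in the spirit of Allard's strong constancy lemma [Al] and of [DR].

## 2. Preliminaries

Call a bounded Borel set *regular* if its boundary is Lebesgue-null.

If $(X_z)$ is stationary and integrable, then almost surely
$$X^\varepsilon(\xi):=X_{\lfloor\xi/\varepsilon\rfloor}\rightharpoonup\mathbb E[X_0\mid\mathcal I]\quad\text{weakly in }L^1_{\rm loc}. \tag{2.1}$$
Indeed, the multiparameter ergodic theorem gives convergence of integrals over boxes. Applied to $(|X_z|-n)^+$, it also gives equi-integrability. In particular, $\int_{B_\varepsilon}X^\varepsilon\to0$ whenever the sets $B_\varepsilon$ are uniformly bounded and $|B_\varepsilon|\to0$. We apply (2.1) to countably many fields and discard one null set.

Let $W_\varepsilon=\varepsilon^k\sum_xw_x\delta_{x^\varepsilon}$. For regular $A$ and $b>0$, the following hold.

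**(E1)** $W_\varepsilon(A)\to\Lambda|A|$.

**(E2)** Long pairs are negligible:
$$\varepsilon^{k}\sum_{x\text{ over }A}\ \sum_{y:\,\varepsilon\ell_{xy}\ge b}c_{xy}\ell_{xy}\to0,\qquad\text{hence}\qquad \varepsilon^{k-1}\sum_{x\text{ over }A}\ \sum_{y:\,\varepsilon\ell_{xy}\ge b}c_{xy}\to0 .$$
To see this, apply (2.1) to the part of $W_0$ with $\ell_{xy}\ge n$, and let $n\to\infty$.

**(E3)** If $u_\varepsilon\to u$ and $u_\varepsilon'\to u'$ in $A$, then
$$\limsup\ \varepsilon^k\sum_{x\text{ over }A}w_x1_{u_\varepsilon(x)\ne u'_\varepsilon(x)}\le\Lambda\,|A\cap\{u\neq u'\}|.$$
Indeed, the union of the cells contributing to the sum lies in $A\cap\{u\ne u'\}$, up to a set of vanishing measure.

**(E4)** Limits are unique. If $N_z$ is the indicator that $\pi V$ meets $C_z$, then $\mathbb E[N_0\mid\mathcal I]>0$ and
$$\int_{A\cap\{u\neq u'\}}N^\varepsilon\le d_\varepsilon(v,u;A)+d_\varepsilon(v,u';A). \tag{2.2}$$

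Call $z\in\mathbb Z^k$ *$R$-bad* for $v$ if $v$ is not constant on $\{x:|\pi x-z|\le R\}$. A sequence $(u_\varepsilon)$ is *locally constant* if, for all $R$ and $D'\Subset D$, the number of $R$-bad points in $D'/\varepsilon$ is $o(\varepsilon^{-k})$.

**(E5)** A sequence $u_\varepsilon\to u$ is locally constant. Indeed, suppose $z$ is $R$-bad and $\xi\in\varepsilon C_z$. For some $e\in\mathbb Z^k$ with $|e|\le R+\sqrt k$, either $\xi+\varepsilon e$ is counted in $d_\varepsilon(u_\varepsilon,u;D)$, or $u(\xi+\varepsilon e)\ne u(\xi)$. Both sets of $\xi$ have vanishing measure.

**Lemma 2.1 (gluing).** Let $A'\subset A\subset B$ be bounded, with $\operatorname{dist}(A',A^c)\ge b>0$. For all configurations $v,v'$ there is $\tilde v$ with $\tilde v(x)\in\{v(x),v'(x)\}$, equal to $v$ over $A'$ and to $v'$ within distance $b/3$ of $A^c$, such that
$$E_\varepsilon(\tilde v,B)\le E_\varepsilon(v,A)+E_\varepsilon(v',B\setminus A')+\frac{3\varepsilon^k}b\sum_{y\text{ over }A\setminus A'}w_y1_{v(y)\ne v'(y)}+o(1).$$
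The error $o(1)$ does not depend on $v,v'$.

*Proof.* For $r\in(b/3,2b/3)$, use $v$ where $\operatorname{dist}(x^\varepsilon,A^c)>r$ and $v'$ elsewhere. Pairs with $\varepsilon\ell_{xy}\ge b/3$ contribute $o(1)$ by (E2). Pairs that use the same configuration at both ends are covered by the first two terms.

In a remaining pair, say $x$ uses $v$ and $y$ uses $v'$. Then $x$ is over $A$, $y$ is over $A\setminus A'$, and
$$f_{xy}(v(x),v'(y))\le f_{xy}(v(x),v(y))+c_{xy}1_{v(y)\ne v'(y)}.$$
The first summand is a term of $E_\varepsilon(v,A)$ not used before. A given pair is split in this way for a set of $r$ of measure at most $\varepsilon\ell_{xy}$. Averaging over $r$ proves the claim. ∎

## 3. The integrated cell problem

Fix $i\ne j$ and $\nu\in S^{k-1}$. Let $h_t(\xi)=i$ if $\xi\cdot\nu>t$, and $h_t(\xi)=j$ otherwise. We also write $h_t$ for the configuration $x\mapsto h_t(x^\varepsilon)$. For bounded Borel $A$ define
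$$m_\varepsilon(t,A)=\min_v\Big\{E_\varepsilon(v,A)+\varepsilon^{k-1}\sum_{x^\varepsilon\in A,\ y^\varepsilon\notin A}c_{xy}\big(1_{v(x)\ne h_t(x)}+1_{h_t(x)\ne h_t(y)}\big)\Big\},$$
$$\mu_\varepsilon(A)=\mu^\nu_\varepsilon(A)=\int_{\mathbb R}m_\varepsilon(t,A)\,dt=\varepsilon^k\mu_1(A/\varepsilon).$$
The minimum is over finitely many choices, so these quantities are measurable. They have three basic properties.

- *Domination.* Testing with $v=h_t$ gives $0\le\mu_\varepsilon(A)\le W_\varepsilon(A)$.
- *Stationarity.* A translation by $z\in\mathbb Z^k$ only shifts $t$ by $z\cdot\nu$, so $\mu_1$ is stationary.
- *Subadditivity on disjoint sets.* Patch the two minimizers. For a pair joining the two sets,
$$f_{xy}(v(x),v(y))\le c_{xy}\big(1_{v(x)\ne h_t(x)}+1_{h_t(x)\ne h_t(y)}+1_{v(y)\ne h_t(y)}\big),$$
and the right side is covered by the two boundary terms.

**Proposition 3.1.** There are continuous functions $\varphi_{ij}$, measurable with respect to $\mathcal I$, such that almost surely, for all $\nu$ and all regular $A$,
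$$\lim_{\varepsilon\to0}\mu_\varepsilon^\nu(A)=\varphi_{ij}(\nu)|A|. \tag{3.1}$$

*Proof. Step 1: fixed $\nu$.* Let $U_L=[-L,L)^k$, $L\in\mathbb N$. By the subadditive ergodic theorem [AK], $\mu_1(U_L)/|U_L|$ converges almost surely to some $\varphi$. It also converges in $L^1$, being dominated by ergodic averages of $W_0$. Put $\varphi_L=\mathbb E[\mu_1(U_L)\mid\mathcal I]/|U_L|$.

Tile space by integer translates of $U_L$. Apply subadditivity to the tiles inside $A/\varepsilon$, and bound the remaining boundary layer by domination. Averaging over the $|U_L|$ possible tilings and using (2.1) gives
$$\limsup\mu_\varepsilon(A)\le\varphi_L|A|.$$
In particular $\varphi\le\varphi_L$. Since $\mathbb E\varphi_L\to\mathbb E\varphi$, we get $\varphi=\inf_L\varphi_L$ almost surely. Hence $\varphi$ is invariant, and $\limsup\mu_\varepsilon(A)\le\varphi|A|$ for all regular $A$.

Take $R$ with $A\subset U_R$, and let $n=\lceil R/\varepsilon\rceil$. Then
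$$\varepsilon^k\mu_1(U_n)\le\mu_\varepsilon(A)+\mu_\varepsilon(U_R\setminus A)+W_\varepsilon(\varepsilon U_n\setminus U_R).$$
The left side tends to $\varphi|U_R|$ and the last term tends to zero. So $\liminf\mu_\varepsilon(A)\ge\varphi|A|$.

*Step 2: all $\nu$ at once.* Let $A'\subset A\subset B_R(0)$ with $\operatorname{dist}(A',A^c)\ge b>0$. For $0<r<b$ put $A_r=\{\operatorname{dist}(\cdot,A^c)>r\}$.

The data $h_t$ for the normals $\nu$ and $\nu'$ differ at $\xi$ for a set of $t$ of measure $|(\nu-\nu')\cdot\xi|$. Therefore
$$\mu^\nu_\varepsilon(A_r)\le\mu_\varepsilon^{\nu'}(A_r)+|\nu-\nu'|\,\varepsilon^{k-1}\sum_{x^\varepsilon\in A_r,\ y^\varepsilon\notin A_r}c_{xy}(3R+\varepsilon\ell_{xy}).$$
A pair occurs in this sum for a set of $r$ of measure at most $\varepsilon\ell_{xy}$. Average over $r$, and use subadditivity for $A'\subset A_r\subset A$:
$$\mu_\varepsilon^\nu(A)\le\mu_\varepsilon^{\nu'}(A')+W_\varepsilon(A\setminus A')+(1+3R/b)|\nu-\nu'|\,W_\varepsilon(A). \tag{3.2}$$

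Apply Step 1 to a countable dense set of normals. On this set, (3.2) for concentric balls of radii $1$ and $1-b$ gives
$$\varphi(\nu)\le\varphi(\nu')+\Lambda\big(kb+(1+3/b)|\nu-\nu'|\big).$$
So $\varphi$ is uniformly continuous and extends to the sphere.

For arbitrary $\nu$, let $\varepsilon\to0$ in (3.2), then $\nu'\to\nu$ within the dense set, and finally let $A'$ exhaust the interior of $A$. This gives the upper bound in (3.1). For the lower bound, exchange $\nu$ and $\nu'$ and approximate $A$ from outside. ∎

The symmetry $\varphi_{ij}(\nu)=\varphi_{ji}(-\nu)$ follows by substituting $t\mapsto-t$.

## 4. Proof of Theorem 1

Let $Q$ be an open cube of side $\rho$ and centre $\xi_0$, with two faces normal to $\nu$. For $0<\delta<1/4$ put
$$t_0=\xi_0\cdot\nu,\qquad h=h_{t_0},\qquad\varphi=\varphi_{ij}(\nu),\qquad A_\delta=Q\cap\{|\xi\cdot\nu-t_0|<\delta\rho\}.$$

### 4.1. Lower bound

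**Lemma 4.1.** If $u_\varepsilon\to u$ in $Q$ along a sequence $\varepsilon\to0$, then, with $C=C(k)$,
$$\liminf\frac{E_\varepsilon(u_\varepsilon,Q)}{\rho^{k-1}}\ge\varphi-C\Lambda\Big(\delta+\frac{|Q\cap\{u\ne h\}|}{\delta^2\rho^k}\Big).$$

*Proof.* Put $A=A_\delta$, $b=\delta^2\rho$ and $I=\{t:|t-t_0|<\delta\rho-b\}$. Let $A'$ and $A''$ be the sets of points at distance more than $b$ and $2b$, respectively, from $A^c$. Define
$$r_\varepsilon(t)=\varepsilon^{k-1}\sum c_{xy}1_{h_t(x)\ne h_t(y)},$$
summing over ordered pairs with $x$ over $A$ such that $x^\varepsilon\notin A''$ or $\varepsilon\ell_{xy}\ge b$. By (E1) and (E2),
$$\int r_\varepsilon(t)\,dt\le W_\varepsilon(A\setminus A'')+o(1)\le C\Lambda b\rho^{k-1}+o(1).$$

If $x^\varepsilon\in A''$ and $\varepsilon\ell_{xy}<b$, then $x^\varepsilon\cdot\nu$ and $y^\varepsilon\cdot\nu$ both lie in $I$. So for $t\notin I$, testing with $h_t$ gives $m_\varepsilon(t,A)\le r_\varepsilon(t)$.

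For $t\in I$, test with the configuration $\tilde v$ of Lemma 2.1, where $v=u_\varepsilon$, $v'=h_t$ and $B=A$. There are three errors.

- The boundary terms $1_{\tilde v(x)\ne h_t(x)}$ involve only pairs with $\varepsilon\ell_{xy}\ge b/3$. They contribute $o(1)$.
- The other boundary terms, together with $E_\varepsilon(h_t,A\setminus A')$, are at most $r_\varepsilon(t)$.
- In the gluing error, $1_{u_\varepsilon(y)\ne h_t(y)}\le1_{u_\varepsilon(y)\ne h(y)}+1_{y^\varepsilon\cdot\nu\in I}$. The set $(A\setminus A')\cap\{\xi\cdot\nu\in I\}$ lies within $b$ of the lateral faces of $A$, so its volume is at most $Cb\delta\rho^{k-1}$.

By (E1) and (E3), uniformly in $t\in I$,
$$m_\varepsilon(t,A)\le E_\varepsilon(u_\varepsilon,Q)+r_\varepsilon(t)+\frac{3\Lambda}b|Q\cap\{u\ne h\}|+C\Lambda\delta\rho^{k-1}+o(1).$$
Integrate the bounds for $t\in I$ and $t\notin I$, and divide by $2\delta\rho\ge|I|$. Since $\mu_\varepsilon(A)\to2\delta\rho^k\varphi$, the lemma follows. ∎

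Now let $u_\varepsilon\to u\in BV(D;S)$. Pass to a subsequence realizing $\liminf E_\varepsilon(u_\varepsilon,D)$, which we may assume finite. Place half the energy of each pair over $D$ at each of its endpoints. Along a further subsequence these measures converge weakly* to a measure $\lambda$ on $D$. For $\overline Q\subset D$,
$$\lambda(\overline Q)\ge\limsup E_\varepsilon(u_\varepsilon,Q).$$
At $\xi_0\in J_u$, apply Lemma 4.1 with $(i,j,\nu)=(u^+,u^-,\nu_u)(\xi_0)$. Letting $\rho\to0$ and then $\delta\to0$ gives
$$\liminf_{\rho\to0}\rho^{1-k}\lambda(\overline Q)\ge\varphi_{u^+u^-}(\nu_u).$$
By rectifiability and the Besicovitch–Morse differentiation theorem [AFP], the left side equals, $\mathcal H^{k-1}$-a.e. on $J_u$, the density of $\lambda$ with respect to $\mathcal H^{k-1}|_{J_u}$. Hence
$$\liminf E_\varepsilon(u_\varepsilon,D)\ge\lambda(D)\ge E_{\rm hom}(u,D).$$

### 4.2. Upper bound

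Let $F(u,A)=\inf\{\limsup E_\varepsilon(u_\varepsilon,A):u_\varepsilon\to u\text{ in }A\}$. By a diagonal argument, $F(u,A)\le K$ as soon as, for each $\eta>0$, there are $v_\varepsilon$ with
$$\limsup d_\varepsilon(v_\varepsilon,u;A)\le\eta,\qquad\limsup E_\varepsilon(v_\varepsilon,A)\le K+\eta.$$
The same argument shows that a finite infimum is attained. Since $d_\varepsilon(v,u;A)\le d_\varepsilon(v,u';A)+|A\cap\{u\ne u'\}|$, it also shows that $F(\cdot,A)$ is $L^1$-lower semicontinuous.

**Lemma 4.2.** There are $t_\varepsilon$ with $|t_\varepsilon-t_0|<\delta\rho$, and configurations $v_\varepsilon$ equal to $h_{t_\varepsilon}$ at all vertices not over $A_\delta$, such that
$$\varepsilon^{k-1}\sum_{\{x,y\}:\ x\text{ or }y\text{ over }A_\delta}f_{xy}(v_\varepsilon(x),v_\varepsilon(y))\le\varphi\rho^{k-1}+o(1).$$
Moreover $E_\varepsilon(v_\varepsilon,Q)\le\varphi\rho^{k-1}+o(1)$, and $F(h,Q)\le\varphi\rho^{k-1}$.

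*Proof.* Choose $t_\varepsilon$ in the stated interval with $m_\varepsilon(t_\varepsilon,A_\delta)\le\mu_\varepsilon(A_\delta)/(2\delta\rho)$. Extend a minimizer by $h_{t_\varepsilon}$. The displayed sum is at most $m_\varepsilon(t_\varepsilon,A_\delta)$, so (3.1) gives the first claim.

A pair over $Q\setminus A_\delta$ costs energy only if it jumps across $A_\delta$. Such pairs contribute $o(1)$ by (E2). Finally, $\limsup d_\varepsilon(v_\varepsilon,h;Q)\le2\delta\rho^k$, and $\delta$ is arbitrary. ∎

**Lemma 4.3.** If $A$ is a bounded open Lipschitz set and $u\in BV(A;S)$, then $F(u,A)\le3q\Lambda\,\mathcal H^{k-1}(J_u\cap A)$.

*Proof.* Regard $u$ as real-valued. Choose $g\in C_c^\infty(\mathbb R^k)$ with $\|g-u\|_{L^1(A)}\le\eta$ and $\int_A|\nabla g|\le|Du|(A)+\eta$. For $s\in[0,1)$, let $v^s(x)$ be $\lfloor g(x^\varepsilon)+s\rfloor$, truncated to $[1,q]$.

We have $v^s(x)\ne v^s(y)$ for a set of $s$ of measure at most $|g(x^\varepsilon)-g(y^\varepsilon)|$. Taylor's formula for short pairs, (E2) for long pairs, and (E1) give
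$$\int_0^1E_\varepsilon(v^s,A)\,ds\le\Lambda\int_A|\nabla g|+o(1).$$
Also $\int_0^1d_\varepsilon(v^s,u;A)\,ds\le2\eta+o(1)$. By Markov's inequality, for some $s$ both integrands are at most three times their means. Let $\eta\to0$. ∎

Suppose $u$ is polyhedral, meaning that $J_u$ is, up to a null set, the intersection of $D$ with finitely many $(k-1)$-simplices. Given $\eta>0$, choose finitely many open cubes $Q_l\Subset D$ with disjoint closures, and smaller concentric closed cubes $Q_l'$, such that:

- in each $Q_l$, $u$ is a flat jump through the centre, parallel to two faces;
- $\mathcal H^{k-1}(J_u\cap D\setminus\bigcup_l Q'_l)\le\eta$.

Use optimal sequences for $F(u,Q_l)$ in the cubes. Pairs joining different cubes are negligible by (E2). By Lemma 2.1, with $A=\bigcup Q_l$, $A'=\bigcup Q'_l$ and $B=D$, glue these sequences to an optimal sequence for $F(u,D\setminus A')$. The glued sequence converges to $u$, and the gluing error vanishes by (E3). Lemmas 4.2 and 4.3 yield
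$$F(u,D)\le E_{\rm hom}(u,D)+3q\Lambda\eta.$$

Finally, by [BCG, Theorem 2.1 and Corollary 2.4], every $u\in BV(D;S)$ is an $L^1$ limit of polyhedral partitions whose surface energies converge to that of $u$, for any continuous nonnegative integrand with $\varphi_{ij}(\nu)=\varphi_{ji}(-\nu)$. Lower semicontinuity of $F$ completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

For the Ising model with couplings $a_{xy}$, we label the phases $0,1$ and take $h_t=1_{\{\xi\cdot\nu>t\}}$. Its energy is denoted by $I_\varepsilon$.

### 5.1. Duality

Work at $\varepsilon=1$, let $U=[0,L)^k$, and write $x\in U$ for $\pi x\in U$. Put $\beta_x=\sum_{y\notin U}a_{xy}$. Then $\mu_1(U)=P(U)+B(U)$, where
$$P(U)=\int\min_{v\in\{0,1\}^V}\Big\{\sum_{\{x,y\}\subset U}a_{xy}|v(x)-v(y)|+\sum_{x\in U}\beta_x|v(x)-h_t(x)|\Big\}dt,$$
$$B(U)=\sum_{x\in U,\,y\notin U}a_{xy}|\nu\cdot(\pi y-\pi x)|.$$
Among the $L^k$ integer translates of $U$ that contain $x$, let $\gamma_L(x,y)$ be the fraction that do not contain $y$. Then $\gamma_L(x,y)\to0$. By stationarity and dominated convergence,
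$$L^{-k}\,\mathbb EB(U)\le\mathbb E\sum_{x\in C_0}\sum_ya_{xy}\ell_{xy}\gamma_L(x,y)\to0.$$
Hence $L^{-k}\mathbb EP(U)\to\sigma(\nu)$.

We claim that
$$P(U)=\max\Big\{\sum_{\{x,y\}\subset U}\theta_{xy}\,\nu\cdot(\pi y-\pi x):\ \theta_{xy}=-\theta_{yx},\ |\theta_{xy}|\le a_{xy},\ \Big|\sum_{y\in U}\theta_{xy}\Big|\le\beta_x\Big\}. \tag{5.1}$$
By finite-dimensional linear programming duality, the maximum equals
$$\min_{g:V\to\mathbb R}\ \sum_{\{x,y\}\subset U}a_{xy}|g(x)-g(y)|+\sum_{x\in U}\beta_x|g(x)-\nu\cdot\pi x|.$$
Testing $P(U)$ with $v=1_{g>t}$ shows that this is at least $P(U)$. Conversely, for feasible $\theta$ and any $v$,
$$\sum_{\{x,y\}\subset U}\theta_{xy}(h_t(y)-h_t(x))=\sum_{\{x,y\}\subset U}\theta_{xy}(v(y)-v(x))+\sum_{x\in U}(v(x)-h_t(x))\sum_{y\in U}\theta_{xy}.$$
So the left side is at most the minimum defining $P(U)$ at level $t$. Integrating in $t$ proves (5.1).

The restriction of a stationary flow to $U$ is feasible in (5.1). Therefore
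$$J(\theta)\cdot\nu\le\sigma^{(L)}(\nu):=L^{-k}\,\mathbb E\big[P(U)+\tfrac12B(U)\big],\qquad\sigma^{(L)}(\nu)\to\sigma(\nu). \tag{5.2}$$

To attain equality, let $\theta^{U+z}$ be the maximizer of least Euclidean norm in (5.1) for $U+z$, extended by zero. It is a Borel, translation-covariant function of the data. Put
$$\theta^L=L^{-k}\sum_{z\in\mathbb Z^k}\theta^{U+z}.$$
This field is stationary and antisymmetric, with $|\theta^L|\le a$, and
$$\Big|\sum_y\theta^L_{xy}\Big|\le\sum_ya_{xy}\gamma_L(x,y)\to0,\qquad J(\theta^L)\cdot\nu=L^{-k}\mathbb EP(U)\to\sigma(\nu).$$
Give positive summable weights to the countably many pairs of vertex labels. The ratios $\theta^L_{xy}/a_{xy}$, with $0/0=0$, are then bounded in $L^2$ of the product with $\mathbb P$. By Mazur's lemma, suitable convex combinations of tails of the sequence converge almost everywhere. By dominated convergence, the limit defines a flow $\theta$ with $J(\theta)\cdot\nu=\sigma(\nu)$.

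It remains to treat finite components. For a flow $\theta$, let $j_x=\sum_y\theta_{xy}(\pi y-\pi x)$. On a finite component $\mathcal C$ we have $\sum_{x\in\mathcal C}j_x=0$, since $\theta$ is divergence-free. Let each $x\in\mathcal C$ send $j_x/|\mathcal C|$ to each vertex of $\mathcal C$. By stationarity, the expected amount sent from $C_0$ equals the expected amount received, which is zero. So setting $\theta=0$ on finite components does not change $J(\theta)$. This proves (a). ∎

In particular, $\sigma=\inf_L\sigma^{(L)}$. Also, $\sigma$ extends to an even sublinear function on $\mathbb R^k$, and is nondecreasing in the couplings.

### 5.2. Compactness

**Proposition 5.1.** Suppose $\sigma>0$ on the sphere. Almost surely, every locally constant sequence $u_\varepsilon:V\to\{0,1\}$ with $I_\varepsilon(u_\varepsilon,D)\le K_0<\infty$ has a subsequence converging to some $u\in BV(D;\{0,1\})$.

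*Proof.* For each $z\in\mathbb Z^k$, choose a vertex $x(z)$ minimizing $|\pi x-z|$. Set $g_\varepsilon=u_\varepsilon(x(z))$ on $\varepsilon C_z$. Fix a regular open set $D'\Subset D$.

*Step 1. For each flow $\theta$ in a fixed finite family, there are smooth vector fields $X_\varepsilon$ with*
$$\|X_\varepsilon-g_\varepsilon J(\theta)\|_{L^1(D')}\to0,\qquad\limsup\|\operatorname{div}X_\varepsilon\|_{L^1(D')}\le K_0. \tag{5.3}$$

Let $\lambda_{xy}$ be the uniform probability measure on the segment $[\pi x,\pi y]$. Summing over unordered pairs, define
$$\Theta=\sum\theta_{xy}(\pi y-\pi x)\lambda_{xy},\qquad \Gamma^n=\sum_{\ell_{xy}>n}a_{xy}\ell_{xy}\lambda_{xy},$$
$$T_\varepsilon=\sum\frac{u_\varepsilon(x)+u_\varepsilon(y)}2\,\theta_{xy}(\pi y-\pi x)\lambda_{xy}.$$
By stationarity,
$$\mathbb E\,\Theta(C_0)=J(\theta),\qquad\mathbb E\,\Gamma^n(C_0)=\tfrac12\mathbb E\sum_{\pi x\in C_0}\sum_{y:\,\ell_{xy}>n}a_{xy}\ell_{xy}.$$
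The last quantity is finite for $n=0$ and tends to zero as $n\to\infty$. In particular, all three measures are locally finite.

The divergence of $(\pi y-\pi x)\lambda_{xy}$ is $\delta_{\pi x}-\delta_{\pi y}$. Since $\sum_y\theta_{xy}=0$,
$$\operatorname{div}T_\varepsilon=\tfrac12\sum_x\delta_{\pi x}\sum_y\theta_{xy}(u_\varepsilon(y)-u_\varepsilon(x)).$$
Let $\varrho_R$ be a standard mollifier supported in $B_R$, with $R\in\mathbb N$. Put $X_{\varepsilon,R}(\xi)=(T_\varepsilon*\varrho_R)(\xi/\varepsilon)$. Using $|\theta|\le a$, and (E2) for pairs that leave $D$, we get
$$\|\operatorname{div}X_{\varepsilon,R}\|_{L^1(D')}\le I_\varepsilon(u_\varepsilon,D)+o(1).$$

Let $\zeta\in C_z$, where $z$ is not $(R+n+\sqrt k)$-bad. Every pair with $\ell_{xy}\le n$ whose segment meets $B_R(\zeta)$ has both spins equal to $g_\varepsilon(\varepsilon\zeta)$. Thus
$$|X_{\varepsilon,R}(\varepsilon\zeta)-g_\varepsilon(\varepsilon\zeta)J(\theta)|\le\Gamma^n*\varrho_R(\zeta)+|\Theta*\varrho_R(\zeta)-J(\theta)|.$$
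For bad $z$ the same holds with $\Gamma^0$ in place of $\Gamma^n$. The bad cells have vanishing total volume, so their extra contribution vanishes by equi-integrability. By (2.1),
$$\limsup_{\varepsilon\to0}\|X_{\varepsilon,R}-g_\varepsilon J(\theta)\|_{L^1(D')}\le|D|\Big(\mathbb E\,\Gamma^n(C_0)+\mathbb E\int_{C_0}|\Theta*\varrho_R-J(\theta)|\Big).$$

The first term vanishes as $n\to\infty$. On $C_0$, the function $\Theta*\varrho_R$ differs from $\sum_z\varrho_R(-z)\Theta(C_z)$ by an error of mean $O(1/R)$. So the second term vanishes as $R\to\infty$, by the mean ergodic theorem. Letting $R=R(\varepsilon)\to\infty$ sufficiently slowly proves (5.3).

*Step 2. Strong compactness.* The set of currents is convex and symmetric, and has positive support function by (a). It therefore contains $\gamma e_1,\dots,\gamma e_k$ for some $\gamma>0$. Fix corresponding flows once and for all. Let $X^j_\varepsilon$ be the fields from Step 1, divided by $\gamma$.

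For $\chi\in C_c^\infty(D')$ put
$$Y^j_\varepsilon=\chi X^j_\varepsilon,\qquad Z^j_\varepsilon=\chi\,(X^j_\varepsilon-g_\varepsilon e_j).$$
Then $\operatorname{div}Y^j_\varepsilon$ is bounded in $L^1$, and $Z^j_\varepsilon\to0$ in $L^1$. Moreover $\partial_j(\chi g_\varepsilon)=\operatorname{div}Y^j_\varepsilon-\operatorname{div}Z^j_\varepsilon$. Hence
$$\chi g_\varepsilon=\sum_j\partial_j\Delta^{-1}\operatorname{div}Y^j_\varepsilon-\sum_j\partial_j\Delta^{-1}\operatorname{div}Z_\varepsilon^j .$$

In the first sum, functions that are bounded in $L^1$ and have a common compact support are convolved with the locally integrable kernels $c_k\xi_j/|\xi|^k$. This sum is precompact in $L^1_{\rm loc}$ by the Kolmogorov–Riesz theorem. The second sum tends to zero in measure, by the weak $(1,1)$ estimate for second-order Riesz transforms.

So $\chi g_\varepsilon$ is precompact in measure. Since $0\le g_\varepsilon\le1$, and $D'$ and $\chi$ are arbitrary, a subsequence of $g_\varepsilon$ converges in $L^1(D)$ to some $u:D\to\{0,1\}$.

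Passing to the limit in (5.3) gives $|\partial_ju|(D')\le K_0/\gamma$ for all $D'$, so $u\in BV(D)$. Finally, $u_\varepsilon$ agrees with $g_\varepsilon$ over every cell that is not $\sqrt k$-bad. Hence $u_\varepsilon\to u$. ∎

For an $S$-valued sequence we apply the proposition to each indicator $1_{u_\varepsilon=i}$, using $I_\varepsilon(1_{u_\varepsilon=i},D)\le E_\varepsilon(u_\varepsilon,D)$. The corresponding functions $g_\varepsilon$ sum to one, so their limits form a partition.

**Proof of (b).** A convergent sequence of bounded energy is locally constant by (E5). Its limit lies in $BV$ by Proposition 5.1 and (E4). ∎

**Proof of (c).** It suffices to show that bounded energy implies local constancy. Fix $R$. Call $z$ *$n$-connected* if any two vertices within distance $R$ of $z$ are joined by a path that stays within distance $n$ of $z$ and has all couplings at least $1/n$. Since $G$ is connected, the probability of this event tends to one as $n\to\infty$.

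If $z$ is $n$-connected and $R$-bad, then some pair within distance $n$ of $z$ has different spins and $a_{xy}\ge1/n$. There are at most $Cn^{k+1}\varepsilon^{1-k}E_\varepsilon(u_\varepsilon,D)$ such $z$ in $D'/\varepsilon$. Consequently
$$\limsup\ \varepsilon^k\#\{R\text{-bad }z\in D'/\varepsilon\}\le|D|\,\mathbb P(0\text{ is not }n\text{-connected}).$$
Let $n\to\infty$. ∎

**Proof of (d).** Suppose first that $G$ is not almost surely connected. For some $R$, with positive probability, two components have vertices within distance $R$ of the origin. By ergodicity, the corresponding event holds at a positive density of points $z$.

Give the components independent uniform spins in $\{1,2\}$. The energy is zero, because $c\le Ka$. Each such $z$ is $R$-bad with probability at least $1/2$. So for all small $\varepsilon$ there is a zero-energy configuration whose proportion of $R$-bad points is bounded below. By (E5), no subsequence converges.

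Suppose next that $\sigma(\nu)=0$ for some $\nu$. The cell formula gives $\varphi_{12}(\pm\nu)\le K\sigma(\nu)=0$. Let $u^n$ consist of alternating stripes of phases $1,2$, of width $1/n$ and normal $\nu$. By Theorem 1 there are $\varepsilon_n\to0$ and $v_n$ with
$$E_{\varepsilon_n}(v_n,D)\le1,\qquad d_{\varepsilon_n}(v_n,u^n;D)\le1/n.$$
By (2.1), taking $\varepsilon_n$ small enough also ensures that $N^{\varepsilon_n}1_{u^n=i}\rightharpoonup\frac12\mathbb EN_0$ weakly* in $L^\infty(D)$, for $i=1,2$. Then, for every $u$,
$$\liminf\int_{D\cap\{u\ne u^n\}}N^{\varepsilon_n}\ge\tfrac12|D|\,\mathbb EN_0>0 .$$
By (2.2), no subsequence of $v_n$ converges. ∎

## 6. Proof of Theorem 3

Choose integers $1=L_0<L_1<\cdots$ such that $L_{n+1}/L_n$ is a multiple of $8$ and at least $n^4$, and
$$\sum_n\Phi(2kL_n)/L_n<\infty.$$
Let $\Omega$ be the inverse limit of the groups $(\mathbb Z/L_n\mathbb Z)^k$, with Haar measure. The dense subgroup $\mathbb Z^k$ acts ergodically by translation. Let $r_n(z)\in\{0,\dots,L_n-1\}^k$ be the residue of $\omega+z$.

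Say that $z$ *has level* $n\geq1$ if $r_n(z)_2=0$ and $r_n(z)_1<L_n/2$. By Borel–Cantelli, each site has finitely many levels. Give the bond $\{z,z+e_1\}$ coupling $L_n$ if $n$ is the highest level of $z$. All other nearest-neighbour bonds have coupling $1$. Since $\mathbb P(r_n(0)_2=0)=1/L_n$,
$$\mathbb E\,\Phi(W_0)\le\Phi(2k)+\sum_n\Phi(2kL_n)/L_n<\infty .$$
Take $D=(-1,1)^k$ and $h=1_{\{\xi_1>0\}}$.

*Cheap scales.* Let $\varepsilon=1/(nL_n)$. The probability that $D/\varepsilon$ contains a site of level greater than $n$ is at most $2nL_n/L_{n+1}$, which is summable. So almost surely there is no such site for large $n$.

Choose an integer $b\in[0,L_n)$ with $r_n(be_1)_1=L_n-1$. On the hyperplane $\{z_1=b\}$ we have $r_m(z)_1=L_m-1$ for all $m\le n$, so no site there has level at most $n$. The configurations $1_{z_1>b}$ converge to $h$, and their energies tend to $2^{k-1}$.

*Expensive scales.* The events $\{L_n/8\le r_n(0)_1<3L_n/8\}$ depend on different digits of $\omega$. They are independent and have probability $1/4$, so almost surely infinitely many occur. Take $\varepsilon=1/L_n$ along these $n$, and let $v_\varepsilon\to h$.

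There is a lattice hyperplane $\Pi=\{z_2=\mathrm{const}\}$ meeting $D/\varepsilon$ in which every site with $|z_1|<L_n/8$ has level $n$.

All but $o(L_n^{k-1})$ of the lines in $D/\varepsilon$ parallel to $e_1$ contain a jump of $v_\varepsilon$. Those outside $\Pi$ contribute at least $2^{k-1}-o(1)$ to $E_\varepsilon(v_\varepsilon,D)$.

Inside $\Pi\cap D/\varepsilon$, consider the $(2L_n-1)^{k-2}$ segments $\{|z_1|<L_n/8\}$ parallel to $e_1$. If $v_\varepsilon$ is not constant on a segment, that segment has unscaled energy at least $L_n$.

Otherwise, $v_\varepsilon$ differs from $h$ at $L_n/8-1$ or more of its sites. The $e_2$-line through such a site either contains a jump or differs from $h$ everywhere. There are only $o(L_n^{k-1})$ lines of the second kind.

All the bonds counted are distinct. Hence
$$\liminf E_\varepsilon(v_\varepsilon,D)\ge2^{k-1}+2^{k-5}.$$
So the lower and upper Γ-limits differ at $h$. ∎

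## 7. Applications

We use the following facts about Bernoulli site percolation on $\mathbb Z^2$ with density $\alpha$ [K, Chapter 3 and Theorem 11.1]. If $\alpha\le p_c$, there is no infinite cluster. If $\alpha>p_c$, there is exactly one, and with probability at least $1-Ce^{-cn}$ the square $[0,n]^2$ has at least $cn$ disjoint open left-to-right crossings.

We also use a **crossing criterion**. Let $Q=(-\frac12,\frac12)^k$. Suppose that, with probability tending to one, there are $c\varepsilon^{1-k}$ edge-disjoint paths over $Q$, with couplings at least $1$, joining $\{\xi_1<-1/8\}$ to $\{\xi_1>1/8\}$. Then $\sigma(e_1)\ge c$. Indeed, the configuration of Lemma 4.2 with $\delta=1/8$ has a jump on each path.

### Proof of Corollary 4

Two points added to the Poisson process at distance $r$ are Delaunay neighbours with probability at most $Ce^{-cr^k}$. Mecke's formula therefore gives (M). The network is ergodic and connected. Taking expectations in (3.1) for a ball shows that $\sigma$ is rotation invariant. It remains to prove $\sigma(e_1)>0$.

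Divide space into blocks of side $\lambda$. Call a block open if each of its points is within $\lambda/10$ of a Poisson point in that block. These events are independent, and have probability greater than $p_c$ for large $\lambda$.

Apply the crossing estimate in each two-dimensional $(e_1,e_2)$-slice of blocks inside $\varepsilon^{-1}(-\frac14,\frac14)^k$. With probability tending to one, this gives $c\varepsilon^{1-k}$ disjoint open crossings in direction $e_1$.

Join the consecutive block centres of each crossing by segments. The Voronoi cells met by this line contain a Delaunay path whose vertices stay within $\lambda/10$ of the line. Different lines are at distance at least $\lambda$, so these paths are disjoint. The crossing criterion and Theorems 1 and 2 finish the proof. ∎

### Proof of Theorem 5(i)

The tension $\sigma_{M,\eta}$ is nondecreasing in $\eta$. By Section 5.1 it is an infimum of continuous functions of $\eta$. Hence $\sigma_{M,\eta}\downarrow\sigma_{M,0}$.

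The nonempty columns form a site percolation with density $\alpha=1-(1-p)^M$. If $\alpha\le p_c$ and $\eta=0$, all components are finite, and Theorem 2(a) gives $\sigma_{M,0}\equiv0$.

If $\alpha>p_c$, the crossing criterion in the first layer gives $\sigma_{M,0}(e_1)=\sigma_{M,0}(e_2)>0$. Convexity and reflection symmetry give $\sigma_{M,0}(\nu)\ge|\nu|_\infty\,\sigma_{M,0}(e_1)$. By Theorem 2(a), the unique infinite cluster has the same tension. Apply Theorems 1 and 2 to that cluster. ∎

### Proof of Theorem 5(ii)

Fix $\nu$. Consider one layer $\mathbb Z^2$ with site density $\alpha$, coupling $1$ between neighbouring open sites, and no other couplings. Let $s(\alpha)$ be its surface tension, and let $s_L(\alpha)$ be the approximation $\sigma^{(L)}$ in (5.2).

The function $s$ is nondecreasing, $s_L$ is a polynomial, and $s_L\to s$ pointwise. Testing with $h_t$ gives
$$s(\alpha)\le s_L(\alpha)\le\alpha^2|\nu|_1 .$$

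*Step 1: decoupling the layers.* With $\alpha_l=\mathbb P(H_0\ge l)$,
$$\sum_{l=1}^Ms(\alpha_l)\le\sigma_{M,\eta}(\nu)\le\sum_{l=1}^Ms_L(\alpha_l)+C(L,\eta). \tag{7.1}$$
The lower bound follows by dropping vertical and substrate bonds from $P(U)$.

For the upper bound use (5.2). For each $t$, take $h_t$ on the substrate and a minimizer in each layer. Use the same minimizer for layers that have the same occupied sites in $U$ and its neighbours. These occupied sets decrease with $l$, so they change at most $(L+2)^2$ times. Therefore at most $L^2(L+2)^2$ vertical bonds between deposited layers are broken, whatever $M$ is.

Outside an interval of $t$ of length $\sqrt2L$, the datum $h_t$ is constant on $U$, and we use that constant in every layer. The substrate contributes at most $C(L,\eta)$. This proves (7.1).

*Step 2: a Peierls estimate.* We claim that
$$|\nu|_1-s(\alpha)\le\frac C{\log(1/(1-\alpha))}. \tag{7.2}$$
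Define $\vartheta$ by $(1-\alpha)^\vartheta=1/32$. We may assume $4\vartheta<1$.

A self-avoiding dual path with $n$ edges crosses bonds having at most $2n$ endpoints. The probability that at least $\vartheta n$ of these sites are closed is at most $4^n32^{-n}$. There are at most $4^n$ such paths from a given point. Let $Q$ be a unit square oriented along $\nu$. By a union bound, with probability tending to one, every self-avoiding dual path that starts within bounded distance of $Q/\varepsilon$ and has $n\ge1/(2\varepsilon)$ edges crosses at least $(1-4\vartheta)n$ bonds of coupling $1$.

Take $v_\varepsilon$ from Lemma 4.2 with $\delta=1/8$. The dual edges across which $v_\varepsilon$ jumps form a graph with even degrees. For $h_{t_\varepsilon}$ this graph is a bi-infinite staircase. Let $\Sigma$ be the part of the staircase from its first to its last edge that crosses a bond with an endpoint over $Q$.

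Remove the two remaining rays of the staircase from the jump graph of $v_\varepsilon$. What is left is finite, and its only odd vertices are the two ends of $\Sigma$. It therefore contains a self-avoiding path between them, with at least $|\nu|_1/\varepsilon-O(1)$ edges.

An edge of this path that crosses a bond with no endpoint over $A_\delta$ must belong to $\Sigma$ and lie within bounded distance of its ends. There are $O(1)$ such edges. Lemma 4.2 now gives $s(\alpha)\ge(1-4\vartheta)|\nu|_1$, which proves (7.2).

*Step 3: the Gaussian limit.* Let $\varsigma=\sqrt{p(1-p)M}$ and $\alpha_M(r)=\mathbb P(H_0\ge pM+\varsigma r)$. Then
$$\frac1\varsigma\Big(pM|\nu|_1-\sum_{l=1}^Ms(\alpha_l)\Big)=\int_{-pM/\varsigma}^\infty\Big(|\nu|_11_{r<0}-s(\alpha_M(r))\Big)dr .$$
The same identity holds with $s_L$ in place of $s$.

Hoeffding's inequality gives $|\alpha_M(r)-1_{r<0}|\le e^{-2p(1-p)r^2}$. Together with (7.2) and $s\le s_L\le\alpha^2|\nu|_1$, this bounds all the integrands in absolute value by $C_p\min(1,r^{-2})$, uniformly in $M$ and $L$.

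By the central limit theorem, $\alpha_M(r)\to\Psi(r):=\mathbb P(Z>r)$, where $Z$ is standard normal. The monotone function $s$ has at most countably many discontinuities. Apply dominated convergence in (7.1), first as $M\to\infty$ and then as $L\to\infty$. This gives the stated expansion, with
$$\kappa(\nu)=\int_{\mathbb R}\Big(|\nu|_11_{r<0}-s(\Psi(r))\Big)dr. \tag{7.3}$$
Finally, for independent standard normals $Z,Z'$,
$$\kappa(\nu)\ge|\nu|_1\int_{\mathbb R}\big(1_{r<0}-\Psi(r)^2\big)dr=-|\nu|_1\,\mathbb E\min(Z,Z')=\frac{|\nu|_1}{\sqrt\pi}.\qquad∎$$
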